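# Local-moment formation at arbitrary coupling in gapless Fermi systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation inequalities are applied to the particle-hole-symmetric Anderson model with a hybridization that vanishes like $|\epsilon|^r$ at the Fermi energy. For $r\ge3/4$, which includes the physical cases $r=1$ and $2$, we prove that every repulsion $U>0$ produces a ground-state local moment, however strong the hybridization. We also prove that the moment is monotonic in the couplings, and that a screened phase exists if and only if $r<1/2$. For $r<1/2$ and a hybridization no larger than the half-bandwidth, the critical $U$ equals the mixed-valence scale up to $r$-dependent factors. The main tool is an exact inequality between the interacting and noninteracting Green's functions.

---

In graphene, in superconductors with gap nodes, and in semiconductors whose bands touch, the density of states vanishes at the Fermi level like $|\epsilon|^r$, usually with $r=1$ or $2$. Such a host has few electrons available to screen a magnetic impurity. Withoff and Fradkin [1] found that screening requires the Kondo exchange $\rho_0J$ to exceed a threshold of order $r$.

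Gonzalez-Buxton and Ingersent [2] applied poor man's scaling to an Anderson impurity in such a host. They concluded that the pseudogap enlarges the local-moment regime and weakens the exchange, leaving the moment unscreened over a wide range of parameters. The phase diagram has since been mapped by the numerical renormalization group [3,4], the local-moment approach [5], expansions about $r=0$, $1/2$ and $1$ [6], and refined scaling [7]. These studies agree that at particle-hole symmetry the screened phase disappears for $r\ge1/2$. Each relies on numerical truncation, perturbation theory or an uncontrolled approximation. To our knowledge, the survival of the moment at strong coupling has not been proved for any $r$.

This paper gives proofs for the particle-hole-symmetric model. We show that (1) the moment is monotonic in the couplings, which excludes reentrant behavior; (2) for $r\ge3/4$ the local-moment phase covers the whole quadrant of positive couplings; (3) a screened phase exists precisely when $r<1/2$; and (4) the phase boundary obeys explicit nonperturbative bounds. For $1/2\le r<3/4$ we fall short of the accepted picture: we exclude screening at all couplings, but prove a nonzero moment only above an explicit value of $U$.

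The Hamiltonian is

$$
H=\sum_\sigma\int_{-D}^{D}d\epsilon\left[\epsilon\,c^\dagger_{\epsilon\sigma}c_{\epsilon\sigma}+v(\epsilon)\,(c^\dagger_{\epsilon\sigma}d_\sigma+{\rm h.c.})\right]+U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12), \tag{1}
$$

where $U\ge0$ and $\pi v^2=\Gamma(\epsilon)=\Gamma_0|\epsilon/D|^r$, with $r,\Gamma_0>0$. Let $S=(n_\uparrow-n_\downarrow)/2$ and $\beta=1/T$. The local susceptibility and the moment are defined by

$$
\chi(T)=\int_0^\beta\langle S(\tau)S(0)\rangle\,d\tau,\qquad m^2=4\lim_{\tau\to\infty}\limsup_{T\to0}\,\langle S(\tau)S(0)\rangle .
$$

We call the impurity *screened* if $\chi$ stays bounded as $T\to0$. This implies $m=0$. For $r<1$, the mixed-valence scale of Ref. [2] is $D_{MV}=\Gamma_0(\Gamma_0/D)^{r/(1-r)}$.

**Theorem.**

1. $\chi(T)$ and $m$ are nondecreasing in $U$ and nonincreasing in $\Gamma_0$. Hence there are thresholds $U_s\le U_c$ at which screening ends and the moment appears, respectively.
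2. If $r\ge3/4$, then $m>0$ for all $U>0$ and all $\Gamma_0$.
3. If $r\ge1/2$, then $\chi\to\infty$ as $T\to0$ for all couplings. If $r<1/2$, then $U_s>0$.
4. For every $r$, $U_c\le16\Gamma_0/(\pi r)$. In addition, for some $c(r)>0$,

$$
c(r)\,D_{MV}\le U_s\le U_c\le(400/\sin\pi r)^{1/(1-r)}D_{MV}. \tag{2}
$$

The last inequality in Eq. (2) holds for all $r<1$. The first holds for $r<1/2$ and $\Gamma_0\le D$.

*Noninteracting level.* Let $\gamma_1=d_\uparrow+d_\uparrow^\dagger$ and $G(\tau)=\langle\gamma_1(\tau)\gamma_1(0)\rangle$. Like the autocorrelation of any Hermitian operator, $G$ is positive, symmetric about $\beta/2$, and nonincreasing on $[0,\beta/2]$. At $U=0$ it equals

$$
G_0(\tau)=\int\rho_d(d\epsilon)\,\frac{\cosh[\epsilon(\beta/2-\tau)]}{\cosh(\beta\epsilon/2)}\ \ge\int\rho_d(d\epsilon)\,e^{-|\epsilon|\tau}. \tag{3}
$$

Here $\rho_d$ is the normalized spectral measure of the level, which satisfies

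$$
f(\omega)\equiv\int\frac{\omega^2\rho_d(d\epsilon)}{\omega^2+\epsilon^2}=\frac1{1+I(\omega)},\qquad I(\omega)=\frac2\pi\int_0^D\frac{\Gamma(\epsilon)\,d\epsilon}{\omega^2+\epsilon^2}. \tag{4}
$$

Comparing integrands gives

$$
\rho_d([-\omega,\omega])\le2f(\omega),\qquad \rho_d([-4\omega,4\omega])\ge f(\omega)-f(4\omega)/8. \tag{5}
$$

As $\omega\to0$, $I(\omega)$ is asymptotically proportional to $\omega^{r-1}$, $\ln(1/\omega)$ or $1$ for $r<1$, $r=1$ or $r>1$. In each case $f(4\omega)\le4f(\omega)$ at small $\omega$. Equations (3) and (5) then give, uniformly in $T$,

$$
G_0(\tau)\ge{\rm const}\times\begin{cases}(1+D\tau)^{-(1-r)},&r<1,\\ 1/\ln(2+D\tau),&r=1,\\ 1,&r>1.\end{cases} \tag{6}
$$

*Ising representations.* The Lanczos procedure turns the quadratic part of $H$ into a chain that starts at the level, with hoppings $t_1,t_2,\dots>0$. The site energies vanish because $\Gamma$ is even. Only $t_1$, given by $t_1^2=\int v^2d\epsilon$, depends on $\Gamma_0$. We keep $2n$ sites and let $n\to\infty$ at fixed $T$. All impurity correlators converge in this limit, because $G_0$ converges and the Dyson series in $U$ is dominated by an exponential series.

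Each spin species splits into two identical Majorana chains. With $u=U/4$,

$$
H=-uAB-\tfrac12\sum_{a=1}^4\sum_{j=1}^{2n-1}t_j\,b_{aj},\qquad b_{aj}=i\eta_{aj}\eta_{a,j+1}.
$$

The end operators $\gamma_a=\eta_{a1}$ make up the level: $A=2n_\uparrow-1=i\gamma_1\gamma_2$, $B=1-2n_\downarrow=i\gamma_3\gamma_4$, and $S=(A+B)/4$.

Consider a family of Hermitian operators that square to one and commute or anticommute in pairs. Suppose that every nonempty product of distinct members is traceless. The normalized trace of any word in these operators is then fixed by the pattern of anticommutation. We may therefore make either of the following substitutions inside traces, where $X$ and $Z$ are Pauli matrices.

- **Four chains:** $b_{a,2j-1}\to X_{aj}$, $b_{a,2j}\to Z_{aj}Z_{a,j+1}$, $A\to Z_{11}Z_{21}$, $B\to Z_{31}Z_{41}$. For a single chain at $U=0$, one may likewise take $\gamma_a\to Z_{a1}$.
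- **Star:** $AB\to X_0$, $b_{a,2j-1}\to Z_{a,j-1}Z_{aj}$, $b_{a,2j}\to X_{aj}$. Here $Z_{a0}\equiv Z_0$ is a central spin shared by four legs.

By the Trotter formula, the imaginary-time $Z$ correlators of either model are limits of correlators of a classical Ising ferromagnet. Its couplings in the time direction decrease as the transverse fields increase. For any ferromagnet, multispin couplings included, products of spins $w,w'$ obey the Griffiths inequalities [8]

$$
\langle w\rangle\ge0,\qquad\langle ww'\rangle\ge\langle w\rangle\langle w'\rangle. \tag{7}
$$

The second inequality makes each $\langle w\rangle$ nondecreasing in every coupling.

In the four-chain model, $u$ is a ferromagnetic coupling and $t_1/2$ is a transverse field. Every correlator of $A$'s and $B$'s is thus nonnegative, nondecreasing in $U$, and nonincreasing in $\Gamma_0$. This proves part 1. Comparison with $U=0$ gives $\chi\ge\frac18\int_0^\beta G_0^2\,d\tau$, which by Eq. (6) diverges for $r\ge1/2$. This proves the first half of part 3.

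*An inequality for the Green's function.* For $r\le1$ the noninteracting level has no moment, so comparison with $U=0$ cannot give part 2. The additional input is

$$
u\int_0^\beta G_0^3\,G\,d\tau\le\langle AB\rangle\le1,\qquad u\int_0^\beta G_0^4\,C\,d\tau\le\langle AB\rangle\le1, \tag{8}
$$

where $C(\tau)=\langle Z_0(\tau)Z_0(0)\rangle$ in the star. Since $Z_0$ anticommutes only with $X_0$, we can also write $C={\rm Tr}[e^{-(\beta-\tau)H}e^{-\tau\bar H}]/{\rm Tr}\,e^{-\beta H}$, with $\bar H$ obtained from $H$ by reversing $u$.

To prove Eq. (8), take a set of times $Y=\{y_1<\dots<y_N\}\subset[0,\beta)$ and define $F(Y)=\langle\gamma_1(y_N)\cdots\gamma_1(y_1)\rangle_{U=0}$. This is the correlator $\langle\sigma(y_1)\cdots\sigma(y_N)\rangle$ of the end spin of one Ising chain. It vanishes for odd $N$. For even $N$, Eq. (7) bounds it below by a product of factors $G_0$, so it is strictly positive.

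Expand in $u$ and group the operators by chain, as in the expansion of Yosida and Yamada [9]. The partition function relative to $U=0$ is $\Xi=\int dY\,u^{|Y|}F(Y)^4$, where $\int dY$ includes the sum over $N$. Likewise $G=\Phi_3$ and $C=\Phi_4$, where

$$
\Phi_k(\tau)=\frac1\Xi\int dY\,u^{|Y|}(-1)^{|Y\cap(0,\tau)|}F(Y\cup\{0,\tau\})^{4-k}F(Y)^k. \tag{9}
$$

For $G$, the sign arises because the factor $\gamma_2\gamma_3\gamma_4$ of a vertex inside $(0,\tau)$ must pass exactly one of the two inserted $\gamma_1$'s. For $C$, it arises from reversing $u$.

For even $|Y|$, define a matrix by $p_{ii}=1$ and

$$
p_{ij}=G_0(|y_i-y_j|)\,F(Y\setminus\{y_i,y_j\})/F(Y).
$$

This matrix is positive semidefinite. To see this, follow Ginibre [10] in taking two independent copies $\sigma,\sigma'$ of the classical ferromagnet for one chain, and set $s_x=\sigma_x\sigma'_x$. For real numbers $z_i$,

$$
F(Y)\sum_{ij}p_{ij}z_iz_j=\Big\langle\prod_{y\in Y}\sigma(y)\,\Big[\sum_iz_i\,s(y_i)\Big]^2\Big\rangle .
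$$

When all the $s_x$ are fixed, $\sigma$ is a ferromagnet with couplings $J_{xy}(1+s_xs_y)\ge0$. The right-hand side is therefore nonnegative by Eq. (7).

Entrywise powers of a positive semidefinite matrix are positive semidefinite (Schur's product theorem). Testing $(p_{ij}^k)$ on the vector $z_i=(-1)^i$ gives

$$
2\sum_{i<j}(-1)^{j-i-1}p_{ij}^k\le|Y|. \tag{10}
$$

Now average Eq. (10) with the positive weight $u^{|Y|}F(Y)^4/\Xi$. The right-hand side becomes $u\,\partial_u\ln\Xi=\beta u\langle AB\rangle$. On the left, $j-i-1$ counts the points between $y_i$ and $y_j$, so integration over the remaining points reproduces Eq. (9). The left-hand side becomes

$$
2u^2\int_{0<y<y'<\beta}(G_0^k\Phi_k)(y'-y)\,dy\,dy'=\beta u^2\int_0^\beta G_0^k\Phi_k\,d\tau ,
$$

where we used the symmetry about $\beta/2$. Taking $k=3$ and $4$ proves Eq. (8).

The bound by $\langle AB\rangle$ holds for any even $\Gamma(\epsilon)$, and its constant is optimal. In the atomic limit $G_0=1$ and $G=C=\cosh[u(\beta-2\tau)]/\cosh\beta u$, so both sides equal $\tanh\beta u$.

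*Local moment.* Any weak limit point of the thermal states as $T\to0$ is a ground state [11]. Let $\Omega$ be its vector in the Gelfand-Naimark-Segal representation, and let $\mathcal L\ge0$ be the Hamiltonian there, with $\mathcal L\Omega=0$. Thermal correlators are uniformly bounded analytic functions of the times. The imaginary-time correlators therefore converge along the same sequence of temperatures, and Eq. (7) holds in $\Omega$. Define

$$
K(\tau)=\frac1{2\pi}\int_0^D\Gamma(\epsilon)e^{-\epsilon\tau}d\epsilon .
$$

**Lemma.** If $\int_0^\infty\tau K(\tau)G(\tau)\,d\tau<\infty$ in $\Omega$, then $\lim_{\tau\to\infty}\langle S(\tau)S(0)\rangle_\Omega>0$.

The proof has three steps.

(i) *The Fermi sea contains finitely many excitations.* We use the pull-through method familiar from bosonic infrared problems [12]. Suppress the spin index and write $c(\phi)=\int\bar\phi\,c_\epsilon\,d\epsilon$, with $\phi$ supported at positive energies away from zero. Put $\phi_\tau=e^{-\epsilon\tau}\phi$. The relation $[H,c_\epsilon]=-\epsilon c_\epsilon-vd$ gives

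$$
\frac{d}{d\tau}\,e^{-\tau\mathcal L}c(\phi_\tau)\Omega=(\phi_\tau,v)\,e^{-\tau\mathcal L}d\,\Omega .
$$

Integrate over $\tau>0$ and sum $\|c(\phi)\Omega\|^2$ over an orthonormal basis of such $\phi$. The mean number of particles of one spin is

$$
\int_0^Dv^2\,\|(\mathcal L+\epsilon)^{-1}d\,\Omega\|^2d\epsilon=\int_0^\infty\tau KG\,d\tau<\infty .
$$

The same holds for holes. A state with a finite mean number of fermions is a density matrix on their Fock space [11]. Hence $\mathcal N_\uparrow$, the number of spin-up particles plus holes, is a well-defined operator in this representation.

The unitary $Q=A(-1)^{\mathcal N_\uparrow}$ commutes with $H$, because each spin-up hop reverses both factors. Consequently $\mathcal LQ\Omega=0$.

(ii) *Impurity operators generate $Q\Omega$.* Let $\mathcal K$ be the closed span of the vectors

$$
W=e^{-\tau_1\mathcal L}O_1\cdots e^{-\tau_k\mathcal L}O_k\,\Omega,\qquad O_i\in\{A,B\},\quad\tau_i\ge0,\quad k\ge0 .
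$$

This space is invariant under $A$, $B$ and time evolution. It is therefore invariant under the $*$-algebra generated by $A$, $B$ and their repeated commutators with $H$.

For spin up, that algebra contains $n[H,n]=-d^\dagger c(v)$. We also have the identities

$$
c^\dagger(\phi')c(\phi)=[c^\dagger(\phi')d,\ d^\dagger c(\phi)]+(\phi,\phi')\,n,
$$

$$
[H,d^\dagger c(\phi)]=c^\dagger(v)c(\phi)-2uB\,d^\dagger c(\phi)-d^\dagger c(\epsilon\phi)-(\phi,v)\,n .
$$

By induction, the algebra contains $d^\dagger c(\epsilon^jv)$ and $c^\dagger(\epsilon^iv)c(\epsilon^jv)$ for all $i,j$. The functions $\epsilon^jv$ span a dense subspace of $L^2(-D,D)$, so every $c^\dagger(\phi')c(\phi)$ preserves $\mathcal K$. Since $(-1)^{\mathcal N_\uparrow}$ is a strong limit of products of single-mode parities, $Q\Omega\in\mathcal K$.

Particle-hole conjugation preserves $H$ and $\Omega$, and reverses $A$, $B$ and $Q$. Thus $Q\Omega$ lies in the closed span of the vectors $W$ with odd $k$. At least one such $W$ overlaps this zero-energy vector, and for it $\lim_{\tau\to\infty}(W,e^{-\tau\mathcal L}W)>0$.

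(iii) *The order passes to the spin.* One of $A$ and $B$, say $A$, occurs an odd number of times in $W$. In the four-chain model, $(W,e^{-\tau\mathcal L}W)=\langle ww'\rangle$, where $w$ is a product of spins at fixed times $\le0$ and $w'$ is its mirror image at times $\ge\tau$. Equation (7) gives

$$
16\langle S(\tau)S(0)\rangle\ge\langle A(\tau)A(0)\rangle\ge\langle A(0)w\rangle^2\langle ww'\rangle .
$$

The factor $\langle A(0)w\rangle$ is at least its value at $U=0$. That value is $F(Y_A)^2F(Y_B)^2$ for two even sets of times, and is strictly positive. This proves the lemma.

For $r\ge3/4$, Eq. (6) gives

$$
\tau K(\tau)\le{\rm const}\times(1+D\tau)^{-3/4}\le{\rm const}\times G_0(\tau)^3 .
$$

The first inequality in Eq. (8) and Fatou's lemma now verify the hypothesis of the lemma for every $U>0$. This proves part 2.

*Phase boundary.* For any $r>0$, $\tau K(\tau)$ is bounded, so the lemma applies whenever $G$ is integrable. We first show that $G\le C$.

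Conjugation by $\gamma_1$ reverses $u$ and the bond $b_{11}$. In the star, therefore,

$$
G(\tau)={\rm Tr}[e^{-(\beta-\tau)H}Z_0e^{-\tau H'}Z_0]/{\rm Tr}\,e^{-\beta H},
$$

where $H'$ is $H$ with one bond reversed. In the $X$ basis, $Z_0$ and $e^{-\tau H}$ have nonnegative entries, and the entries of $e^{-\tau H}$ bound the moduli of those of $e^{-\tau H'}$. Hence $G\le C$. It thus suffices to bound $\chi_C=\int_0^\beta C\,d\tau$ uniformly at low $T$.

We use the Simon-Lieb inequality in the form given by Duminil-Copin and Tassion [13]. For a ferromagnet with pair couplings and a set of sites $\Lambda\ni x$,

$$
\langle\sigma_x\sigma_z\rangle\le\langle\sigma_x\sigma_z\rangle_\Lambda+\sum_{y\in\Lambda,\;y'\notin\Lambda}\langle\sigma_x\sigma_y\rangle_\Lambda\tanh(J_{yy'})\,\langle\sigma_{y'}\sigma_z\rangle . \tag{11}
$$

Here $\langle\cdot\rangle_\Lambda$ keeps only the couplings inside $\Lambda$. The published statement has $z\notin\Lambda$, where the first term vanishes. The case $z\in\Lambda$ follows by attaching to $z$ one extra spin outside $\Lambda$.

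An isolated leg of the star has an end-spin correlator of the form (3), with spectral density $v^2/t_1^2$. Multiplying that correlator by $(t_1/2)^2$ gives

$$
K_T(\tau)=\frac1{2\pi}\int_0^D\Gamma(\epsilon)\frac{\cosh[\epsilon(\beta/2-\tau)]}{\cosh(\beta\epsilon/2)}\,d\epsilon .
$$

Apply Eq. (11) on the Trotter lattice, first with $\Lambda$ the time line of the central spin and then with $\Lambda$ a leg. The isolated central spin has $\chi_C\le1/u$, so

$$
\chi_C\le\frac1u\Big(1+4\chi_C\int_0^\beta K_T\,d\tau\Big).
$$

Since $\int_0^\beta K_T\,d\tau\le\pi^{-1}\int_0^D\Gamma\,d\epsilon/\epsilon$, we conclude that

$$
m>0\quad\text{if}\quad U>\frac{16}\pi\int_0^D\frac{\Gamma(\epsilon)}{\epsilon}\,d\epsilon . \tag{12}
$$

This is the first bound in part 4. In terms of $\rho_0J=8\Gamma_0/(\pi U)$ it reads $\rho_0J<r/2$, within a factor of two of the perturbative threshold [1].

A second criterion is stronger for $U\ll D$:

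$$
m>0\quad\text{if}\quad\mathcal J\equiv\frac1\pi\int_0^D\frac{\Gamma(\epsilon)\,d\epsilon}{\epsilon(\epsilon+U)}\le\frac1{400}. \tag{13}
$$

To prove it, set $\ell=8/U$, take $\beta>2\ell$, and let $\Lambda$ consist of all four legs and the segment $|\tau|\le\ell$ of the central line. Two bonds leave $\Lambda$ at the ends of the segment. The others join the legs to the rest of the central line. Apply Eq. (11), and then apply it again within $\Lambda$ to each leg, bounding the remaining central correlator by one. The result is $\chi_C\le2\ell+q\chi_C$, where

$$
q=2C(\ell)+4\int_{-\ell}^{\ell}dx\int_\ell^{\beta-\ell}dy\,K_T(y-x).
$$

The double integral is at most

$$
\frac1\pi\int_0^D\Gamma(\epsilon)\,\frac{1-e^{-2\epsilon\ell}}{\epsilon^2}\,d\epsilon\le(1+2\ell U)\mathcal J=17\mathcal J .
$$

The second inequality in Eq. (8), with the monotonicity of $G_0$ and $C$, gives $4G_0(\ell)^4C(\ell)\le1$. To bound $G_0(\ell)$, combine Eqs. (3) and (4) with $1-e^{-x}\le(4/\pi)\,x\arctan(1/x)$ and $1-f\le I$:

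$$
1-G_0(\ell)\le\frac{4\ell}\pi\int_0^{1/\ell}I(\omega)\,d\omega\le\frac8\pi\Big(1+\frac{\pi\ell U}2\Big)\mathcal J\le35\mathcal J .
$$

Thus $q\le\frac12(1-35\mathcal J)^{-4}+68\mathcal J<0.9$, and Eq. (13) follows.

For $r<1$, extending the integral to infinity gives $\mathcal J\le(D_{MV}/U)^{1-r}/\sin\pi r$. This proves the upper bound in Eq. (2). The combination $(D_{MV}/U)^{1-r}=(\Gamma_0/U)(U/D)^r$ is, up to a constant, the reduced exchange found by scaling in Ref. [2].

*Screened phase.* It remains to bound $\chi$ for $r<1/2$ and small $U$. We use the standard constructive renormalization group for fermions, in the style of Ref. [14]. By part 1 we may assume $\Gamma_0\le D$. Choose units with $D_{MV}=1$, so that $\Gamma=|\epsilon|^r$ and $D\ge1$, and put $\kappa=(1-r)/2>1/4$.

Equations (4) and (5) give $\rho_d([-x,x])\le{\rm const}\times x^{2\kappa}$ for all $x$. Hence

$$
|\partial_\tau^kG_0(\tau)|\le c_k\,\tau^{-2\kappa-k},\qquad0<\tau\le\beta/2, \tag{14}
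$$

with constants $c_k$ that depend only on $r$.

Add a field term $-hS$ to $H$. Then $\Xi$ is the Gaussian average of $e^V$ over four Grassmann fields, each with the odd, antiperiodic covariance $G_0$, where

$$
V=\int d\tau\,\big[-u\,\psi_1\psi_2\psi_3\psi_4+\tfrac i4h\,(\psi_1\psi_2+\psi_3\psi_4)\big].
$$

A covariance $g$ has *determinant bound* $\delta_0$ if $|\det[(e_i\cdot e'_j)\,g(x_i,y_j)]|\le\delta_0^{2k}$ for all $k\times k$ matrices of this form, with $e_i,e_j'$ unit vectors. We need two published facts.

- Determinant bounds add when covariances are added, and $G_0$ has one that is an absolute constant [15]. Gram's inequality gives one with $\delta_0^2=T\sum_\omega|\hat g(\omega)|$.
- The connected average of $n$ even monomials with $N$ fields in total is at most $\delta^N\sum_{\mathcal T}\prod_{\text{lines of }\mathcal T}|g|$ in modulus, where $\delta$ depends only on $\delta_0$. The sum runs over the at most $n!\,4^N$ ways of joining the monomials into a tree by $n-1$ contractions [14].

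Fix a large $M$, set $L_j=M^j$, and let $J$ be the largest $j$ with $L_j\le\beta/4$. (For $\beta<4$, $\chi\le1$ trivially.) Let $\theta$ be smooth and even, equal to one on $[-1,1]$ and to zero outside $[-2,2]$. On $|\tau|\le\beta/2$ define $G^{(j)}=G_0\,[1-\theta(\tau/L_j)]$ for $0\le j\le J$, and $G^{(J+1)}=0$. We integrate out $G_0-G^{(0)}$ first, and then $g_j=G^{(j)}-G^{(j+1)}$ in order of increasing $j$.

At step $j$, measure time in units of $L_j$ and use the fields $(L_j^\kappa\psi,\,L_j^{1+\kappa}\partial_\tau\psi)$. Splitting $g_j$ into smooth dyadic pieces and using Eq. (14) gives

$$
T\sum_\omega(1+\omega^2L_j^2)\,|\hat g_j(\omega)|\le{\rm const}\times L_j^{-2\kappa}.
$$

A single $\delta$, independent of $j$, $M$ and $\beta$, therefore serves for every step, including the initial one. The rescaled covariances are bounded and vanish for $|\tau|>2M$. Their integrals $\int|g|e^{|\tau|}d\tau$, summed over components, are thus at most some $\alpha(M)$.

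For an effective interaction with kernels $V_N$ of degree $N$, define $\|V\|_R=\sum_NR^N|V_N|$. Here $|V_N|$ is the total variation per unit time, weighted by the exponential of the length of the shortest arc containing the time arguments. Take $R=4\delta$ and $\varepsilon=1/(2\alpha)$. If $\|V\|_{2R}\le\varepsilon$, the tree bound shows that one integration produces $V'$ with

$$
\|V'\|_R\le\sum_{n\ge1}\alpha^{n-1}\|V\|_{R+4\delta}^n\le2\varepsilon . \tag{15}
$$

This includes the field-independent term, which we set aside.

In each quadratic term without derivatives, write $\psi_a(x)\psi_b(y)=\psi_a(x)\psi_b(x)+\psi_a(x)\int_x^y\partial\psi_b$ along the shorter arc. Neither part has a larger norm than the original term. The local part vanishes at $h=0$. Indeed, symmetry under reversing any two of the four fields then forces $a=b$, and $\psi_a^2=0$.

Passing to the units of step $j+1$, and from $R$ to $2R$, multiplies the norm of a term with $N$ fields and $p$ derivatives by at most $2^NM^{1-N\kappa-p}$. Since $4\kappa>1$, we can choose $M$ so that this factor is at most $1/4$ for all terms except the local quadratic one, for which it is $4M^r$.

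Suppose that at step $j$ the interaction is analytic in $h$, with $\|V\|_{2R}\le\varepsilon$ on the complex disc $|h|\le h_j$. At step $j+1$ the local quadratic term has norm at most $8M^r\varepsilon$, and the rest has norm at most $\varepsilon/2$. By the Schwarz lemma, the local term has norm at most $\varepsilon/2$ on the smaller disc of radius $h_{j+1}=h_j/(16M^r)$. The hypothesis is thus reproduced. It holds at $j=0$ if $|u|$ and $h_0$ are below a constant depending only on $r$, by the tree bound for the initial step.

These bounds also hold for complex $u$. The field-independent terms therefore sum to an analytic function with the Taylor series of $T\ln\Xi$, and hence to $T\ln\Xi$ itself. Step $j$ contributes at most $2\varepsilon/L_j$, so Cauchy's estimate gives

$$
\chi\le{\rm const}+\sum_{j\ge0}\frac{4\varepsilon}{L_jh_j^2}={\rm const}+\frac{4\varepsilon}{h_0^2}\sum_{j\ge0}\big(256\,M^{2r-1}\big)^j .
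$$

For $r<1/2$ and $M$ large, the sum converges to a value independent of $T$. This completes parts 3 and 4.

*Restricted power-law density of states.* In real hosts the power law holds only inside a pseudogap of half-width $\Delta$. Take $\Gamma=\Gamma_0|\epsilon/\Delta|^r$ for $|\epsilon|<\Delta$ and $\Gamma=\Gamma_0$ for $\Delta\le|\epsilon|\le D$. The proofs of parts 1–3 use only the evenness of $\Gamma$, its positivity away from $\epsilon=0$, and its low-energy form, so they carry over with changed constants. In particular, for $r\ge3/4$ an arbitrarily narrow pseudogap leaves a nonzero moment, even when $\Delta$ lies far below the Kondo temperature of the ungapped metal. The criteria (12) and (13) hold as written. The first becomes $U>(16\Gamma_0/\pi)[1/r+\ln(D/\Delta)]$.

Finally, the Ising representations have close relatives. Junctions of homogeneous spin chains have been mapped onto multichannel and topological Kondo models [16]. The classical counterpart of a homogeneous star is the Ising model on a book, studied rigorously in Ref. [17]. Ising correlation inequalities have also long been used for the spin-boson model [12]. The new elements here are their use for the fermionic Anderson model and the inequality (8), which controls the Green's function with no small parameter.

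In summary, we have proved that a symmetric Anderson impurity in a host with $r\ge3/4$ retains a local moment at every $U>0$ and every hybridization, and that a screened phase exists exactly when $r<1/2$. Three questions remain open at this level of rigor: whether $U_c=0$ throughout $1/2\le r<3/4$, whether $U_s=U_c$ for $r<1/2$, and how far the results extend away from particle-hole symmetry, where the ferromagnetic representations are lost.

---

[1] D. Withoff and E. Fradkin, Phys. Rev. Lett. **64**, 1835 (1990).

[2] C. Gonzalez-Buxton and K. Ingersent, Phys. Rev. B **54**, R15614 (1996).

[3] K. Chen and C. Jayaprakash, J. Phys.: Condens. Matter **7**, L491 (1995); R. Bulla, Th. Pruschke, and A. C. Hewson, *ibid.* **9**, 10463 (1997).

[4] C. Gonzalez-Buxton and K. Ingersent, Phys. Rev. B **57**, 14254 (1998).

[5] D. E. Logan and M. T. Glossop, J. Phys.: Condens. Matter **12**, 985 (2000); R. Bulla, M. T. Glossop, D. E. Logan, and Th. Pruschke, *ibid.* **12**, 4899 (2000).

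[6] L. Fritz and M. Vojta, Phys. Rev. B **70**, 214427 (2004).

[7] M. Cheng, T. Chowdhury, A. Mohammed, and K. Ingersent, Phys. Rev. B **96**, 045103 (2017).

[8] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968).

[9] K. Yosida and K. Yamada, Prog. Theor. Phys. Suppl. **46**, 244 (1970); Prog. Theor. Phys. **53**, 1286 (1975).

[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[11] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, Berlin, 1997), Secs. 5.2 and 5.3.

[12] J. Fröhlich, Fortschr. Phys. **22**, 159 (1974); H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985); H. Spohn, Commun. Math. Phys. **123**, 277 (1989).

[13] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); H. Duminil-Copin and V. Tassion, *ibid.* **343**, 725 (2016).

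[14] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); A. Lesniewski, *ibid.* **108**, 437 (1987); A. Giuliani, V. Mastropietro, and S. Rychkov, J. High Energy Phys. 01 (2021) 026, arXiv:2008.04361.

[15] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008).

[16] N. Crampé and A. Trombettoni, arXiv:1210.7143; A. M. Tsvelik, Phys. Rev. Lett. **110**, 147202 (2013), and arXiv:1402.4704.

[17] H. Duminil-Copin, C. Garban, and V. Tassion, arXiv:2011.04644.
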